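\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\crn}{\mathcal{C}}

\begin{document}

\title{A short proof of the tightness of smooth pairs of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a Schubert variety $X_w$ of type $A$ is smooth along the cell of a permutation $x$.
A theorem of Lapid says that $y\le w$ as soon as the rank function of $y$ agrees with that of $w$
wherever the rank function of $x$ does. We give a short proof of this theorem, and of the stronger form
in which Lapid established it. The proof rests on a count of rectangles which is monotone
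on the Bruhat interval $[x,w]$ and is forced by smoothness to be constant.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $B$ be the group of upper triangular matrices in $\GL_n(\C)$.
Each permutation $w\in S_n$ determines a Schubert cell $Y_w=BwB/B$ in the flag variety $\GL_n(\C)/B$.
Its closure is the Schubert variety $X_w$, of dimension $\ell(w)$, the number of inversions of $w$.
Containments among these varieties are governed by the rank functions
\[
r_w(i,j)=\#\{k\le i:w(k)\le j\},\qquad 0\le i,j\le n.
\]
Namely, $Y_y\subset X_w$ is equivalent to $y\le w$ in the Bruhat order, and also to the pointwise inequality $r_y\ge r_w$.

Our purpose is to give a simple proof of the following result.

\begin{theorem}[Lapid \cite{Lap}] \label{thm: intro}
Let $x\le w$ in $S_n$ and assume that $X_w$ is smooth at the points of $Y_x$.
If $y\in S_n$ satisfies $r_y(i,j)=r_w(i,j)$ for all $(i,j)$ such that $r_x(i,j)=r_w(i,j)$, then $y\le w$.
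\end{theorem}

When $x$ is the identity, one recovers the fact that a smooth Schubert variety is defined by inclusions
\cite{Ryan, Wol, GR}. The general case serves to convert the representation-theoretic results of
Lapid and M\'inguez into identities among Kazhdan--Lusztig polynomials \cite[\S10]{LM}.

The only earlier proof that we know is the one in \cite{Lap}. It consists of two inductions on $\ell(w)-\ell(x)$.
The first uses an injection of Gasharov \cite{Gas}, a reduction procedure of Billey and Warrington \cite{BW}
and a classification of minimal pairs. The second is a long analysis of cases.

We replace both inductions by one count. Let $L$ be the set where $r_x=r_w$.
For $u,v\in[x,w]$ let $N(u,v)$ be the number of rectangles which begin on the graph of $u$,
end on the graph of $v$ and contain a point of $L$.
Inclusion--exclusion shows that $N$ is weakly increasing in each variable.
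Smoothness says that $N(x,x)$ is already equal to an obvious upper bound for $N(w,w)$.
Hence $N$ is constant, and this puts enough points in $L$ to prove the theorem.
Apart from basic properties of the Bruhat order, the only input is the formula of Lakshmibai and Seshadri \cite{LS}
for the tangent space. As in \cite{Lap}, it is used merely to put the hypothesis in combinatorial form.

From \cite[\S2]{Lap} we keep the idea of propagating the inequality $r_y\ge r_w$ across rectangles
which have a corner in $L$ and miss the graph of $w$. What is new is the way in which these rectangles are found
and the quantity on which we induct. The function $N$ is a restricted version of a pairing of planar point sets
familiar from grid homology \cite[\S1]{MOST}. We also borrow the use of half-integer coordinates from there,
but no results.

In \S\ref{sec: statement} we reduce the theorem to the existence of suitable rectangles.
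The count is carried out in \S\ref{sec: count} and the rectangles are constructed in \S\ref{sec: proof}.

\section{Statement of main result} \label{sec: statement}

\subsection{Notation and preliminaries}
We work in the real square $[0,n]^2$. A point of the square is a \emph{node} if both of its coordinates are integers,
and a \emph{dot} if both lie in $\frac12+\mathbb{Z}$. In particular, a node and a dot never share a coordinate.
For points $p,q$ we write $p<q$ (resp., $p\le q$) if this inequality holds in each coordinate, and we set
\[
R(p,q)=\{z:p<z<q\}.
\]
This is an open rectangle if $p<q$ and is empty otherwise.

The \emph{graph} of $u\in S_n$ is the set of dots $\Gamma_u=\{(i-\frac12,u(i)-\frac12):1\le i\le n\}$.
For a node $a=(i,j)$ we have $\#\{p\in\Gamma_u:p<a\}=r_u(a)$, and therefore
\begin{equation} \label{eq: above}
\#\{p\in\Gamma_u:p>a\}=n-i-j+r_u(a).
\end{equation}
For nodes $a=(i,j)$ and $c=(i',j')$ write $a\perp c$ if $a<c$ or $c<a$.
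In this case $a$ and $c$ are opposite corners of a rectangle.
We denote by $\crn(a,c)=\{(i,j'),(i',j)\}$ the set of its two other corners,
and by $\Delta_u(a,c)$ the number of dots of $\Gamma_u$ inside it. Then
\begin{equation} \label{eq: Delta}
\Delta_u(a,c)=r_u(a)+r_u(c)-r_u(b)-r_u(b'),\qquad\text{where }\crn(a,c)=\{b,b'\}.
\end{equation}

We use two standard descriptions of the Bruhat order \cite[\S2.1]{BB}.
It is generated by the relations $u<ut$, where $t$ is the transposition of two indices $i<k$ with $u(i)<u(k)$.
Also, $u\le v$ if and only if $r_u\ge r_v$ at every node.
The transpositions $t$ with $u<ut$ correspond bijectively to the pairs of dots $p<q$ in $\Gamma_u$,
and there are $\binom n2-\ell(u)$ of them. If $t$ corresponds to $p<q$ then, by the definition of the rank function,
\begin{equation} \label{eq: step}
r_u(a)-r_{ut}(a)=\begin{cases}1&\text{if }a\in R(p,q),\\0&\text{otherwise.}\end{cases}
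\end{equation}

From now on we fix a pair $(w,x)$ with $x\le w$, and let $[x,w]=\{u:x\le u\le w\}$.
For $v\in S_n$ put $\delta_v=r_v-r_w$. The \emph{level set} of the pair is the set of nodes
\[
L=\{a:\delta_x(a)=0\}.
\]
It contains every node on the boundary of the square. Since $r_w\le r_u\le r_x$ for $u\in[x,w]$,
\begin{equation} \label{eq: interval}
\text{if $u\in[x,w]$ then $\delta_u$ is non-negative and vanishes on $L$.}
\end{equation}

By \cite{LS}, the tangent space of $X_w$ at a point of $Y_x$ has dimension $\#\{t:xt\le w\}$,
where $t$ ranges over all transpositions. Hence $X_w$ is smooth at the points of $Y_x$ if and only if
\begin{equation} \label{eq: smooth}
\#\{t:xt\le w\}=\ell(w).
\end{equation}
In this case the pair $(w,x)$ is called \emph{smooth}.

\subsection{Symmetry} \label{sec: sym}
The half-turn $z\mapsto z^*=(n,n)-z$ preserves nodes and dots and reverses the order on points.
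It takes $\Gamma_u$ to $\Gamma_{u^*}$, where $u^*=w_0uw_0$ and $w_0(i)=n+1-i$.
By \eqref{eq: above} we have $r_{u^*}(a^*)-r_{v^*}(a^*)=r_u(a)-r_v(a)$.
Thus $u\mapsto u^*$ preserves the Bruhat order, and the level set of $(w^*,x^*)$ is $L^*$.
Conjugation by $w_0$ also preserves lengths and permutes the transpositions, so $(w^*,x^*)$ is smooth if $(w,x)$ is.

\subsection{Statement}
The following notions are taken from \cite[\S2]{Lap}.

\begin{definition}
\begin{enumerate}
\item The pair $(w,x)$ is \emph{tight} if $y\le w$ for every $y\in S_n$ such that $\delta_y$ vanishes on $L$.
\item Let $I$ be the smallest set of nodes which contains $L$ and is closed under the following rule:
if $c\in L$, $a\perp c$, $\Delta_w(a,c)=0$ and $\crn(a,c)\subset I$, then $a\in I$.
The pair $(w,x)$ is \emph{influential} if $I$ contains every node.
\end{enumerate}
\end{definition}

Theorem \ref{thm: intro} asserts that smooth pairs are tight. Lapid deduces it from the stronger assertion
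that they are influential. Our argument yields both.

\begin{theorem} \label{thm: main}
If $(w,x)$ is smooth then it is tight and influential.
\end{theorem}

\subsection{Statement of main technical result}

\begin{proposition} \label{prop: main}
Assume that $(w,x)$ is smooth and let $a$ be a node outside $L$.
Then there exist $c\in L$ with $a\perp c$ and $u\in[x,w]$ such that
\[
\Delta_w(a,c)=0<\Delta_u(a,c).
\]
\end{proposition}

The proof is given in \S\ref{sec: proof}. We first deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $F=\sum_{v\in[x,w]}\delta_v$. By \eqref{eq: interval}, this function takes values in the non-negative integers.
Let $y\in S_n$ be such that $\delta_y$ vanishes on $L$ (for instance, $y=w$).
We show by induction on $F(a)$ that every node $a$ satisfies $\delta_y(a)\ge0$ and $a\in I$.

This is clear if $a\in L$. Otherwise, take $c$ and $u$ as in Proposition \ref{prop: main}
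and write $\crn(a,c)=\{b,b'\}$. Since $c\in L$ and $\Delta_w(a,c)=0$, formula \eqref{eq: Delta} gives
\begin{equation} \label{eq: recursion}
\delta_v(a)=\delta_v(b)+\delta_v(b')+\Delta_v(a,c)
\end{equation}
for every $v\in S_n$ such that $\delta_v$ vanishes on $L$.
Summing over $v\in[x,w]$ and using $\Delta_u(a,c)>0$, we get $F(a)>F(b)+F(b')$.
So the induction hypothesis applies to $b$ and $b'$.
Hence $a\in I$, and \eqref{eq: recursion} with $v=y$ shows that $\delta_y(a)\ge0$.

Thus $I$ contains every node and $r_y\ge r_w$, that is, $y\le w$.
\end{proof}

\section{Basic count} \label{sec: count}

\subsection{Statement}
We say that $R(p,q)$ is \emph{free} if $p<q$ and $R(p,q)\cap L=\emptyset$.
Smoothness will be used only through the following result.

\begin{proposition} \label{prop: free}
Assume that $(w,x)$ is smooth. Let $p,q$ be dots such that $R(p,q)$ is free, and let $u\in[x,w]$.
\begin{enumerate}
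\item \label{part: w} The dots $p$ and $q$ do not both belong to $\Gamma_w$.
\item \label{part: up} If $p\in\Gamma_u$ then there exists $c\in L$ such that $c>q$ and $R(p,c)$ is free.
\item \label{part: down} If $q\in\Gamma_u$ then there exists $c\in L$ such that $c<p$ and $R(c,q)$ is free.
\end{enumerate}
\end{proposition}

\subsection{Staircases}
For a dot $p$ and $v\in S_n$ define
\[
N_p(v)=\#\{q\in\Gamma_v:R(p,q)\cap L\ne\emptyset\}.
\]
The next lemma does not require smoothness.

\begin{lemma} \label{lem: stairs}
For every dot $p$ there is a set of nodes $K(p)$ with the following properties.
\begin{enumerate}
\item \label{part: corners} $R(p,c)$ is free for all $c\in K(p)$. Moreover, if $q$ is a dot and $R(p,q)$ is free,
then $q<c$ for some $c\in K(p)$.
\item \label{part: formula} For all $v\in[x,w]$ we have $N_p(w)-N_p(v)=\sum_{c\in K(p)}\delta_v(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
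Write $p=(i-\frac12,j-\frac12)$. Let $a_s=(i_s,j_s)$, $0\le s\le k$, be the minimal elements of
$\{a\in L:a>p\}$ with respect to $\le$. They are pairwise incomparable, and $L$ contains $(i,n)$ and $(n,j)$.
So we may number them in such a way that
\[
i=i_0<i_1<\dots<i_k,\qquad j_0>j_1>\dots>j_k=j.
\]
For any point $z$, the set $R(p,z)$ meets $L$ if and only if $a_s<z$ for some $s$. Put
\[
c_s=(i_s,j_{s-1})\quad(1\le s\le k),\qquad K(p)=\{c_1,\dots,c_k\}.
\]

\eqref{part: corners} We have $c_s>p$, and the relation $a_m<c_s$ would require both $m<s$ and $m>s-1$.
Hence $R(p,c_s)$ is free. Now let $q=(q_1,q_2)$ be a dot such that $R(p,q)$ is free.
As $q>p$, we have $q_1>i_0$ and $q_2>j_k$. Let $m$ be the largest index with $i_m<q_1$.
Since $a_m\not<q$, we have $q_2<j_m$. Therefore $m<k$ and $q<(i_{m+1},j_m)=c_{m+1}$.

\eqref{part: formula} For any dot $q$, the indices $s$ such that $a_s<q$ form a (possibly empty) interval,
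and $c_s<q$ exactly when both $s-1$ and $s$ belong to this interval. Thus
\[
\#\{s:a_s<q\}-\#\{s:c_s<q\}=\begin{cases}1&\text{if }R(p,q)\cap L\ne\emptyset,\\0&\text{otherwise.}\end{cases}
\]
Summing over $q\in\Gamma_v$ and applying \eqref{eq: above}, we obtain
\[
N_p(v)=\sum_{s=0}^kr_v(a_s)-\sum_{s=1}^kr_v(c_s)+\kappa,
\]
where $\kappa$ does not depend on $v$. For $v\in[x,w]$ we have $r_v(a_s)=r_w(a_s)$ by \eqref{eq: interval},
and the formula follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop: free}}
For $u,v\in[x,w]$ let
\[
N(u,v)=\#\{(p,q)\in\Gamma_u\times\Gamma_v:R(p,q)\cap L\ne\emptyset\}=\sum_{p\in\Gamma_u}N_p(v).
\]
By Lemma \ref{lem: stairs}\eqref{part: formula},
\begin{equation} \label{eq: difference}
N(u,w)-N(u,v)=\sum_{p\in\Gamma_u}\sum_{c\in K(p)}\delta_v(c).
\end{equation}
Since $v\le v'$ implies $\delta_v\ge\delta_{v'}$, the function $N$ is weakly increasing in its second variable.
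By \S\ref{sec: sym} we have $N(u,v)=N^*(v^*,u^*)$, where $N^*$ is the same function for the pair $(w^*,x^*)$.
Hence $N$ is weakly increasing in its first variable as well.

For a transposition $t$, the relation $xt\le w$ can fail only if $x<xt$.
If $p<q$ are the corresponding dots of $\Gamma_x$, then by \eqref{eq: step} it fails exactly when $R(p,q)$ meets $L$.
So $N(x,x)=\#\{t:xt\not\le w\}$. On the other hand, $N(w,w)$ is at most the total number of pairs $p<q$ in $\Gamma_w$.
Altogether, for every $u\in[x,w]$,
\begin{equation} \label{eq: chain}
\tbinom n2-\#\{t:xt\le w\}=N(x,x)\le N(u,x)\le N(u,w)\le N(w,w)\le\tbinom n2-\ell(w).
\end{equation}
By the smoothness condition \eqref{eq: smooth} the two ends are equal, so equality holds throughout.

Equality in the last step means that $R(p,q)$ meets $L$ for all $p<q$ in $\Gamma_w$. This is part \eqref{part: w}.

Next, $N(u,x)=N(u,w)$. The terms on the right-hand side of \eqref{eq: difference} are non-negative,
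so for $v=x$ they all vanish. In other words, $K(p)\subset L$ for every $p\in\Gamma_u$.
Part \eqref{part: up} now follows from Lemma \ref{lem: stairs}\eqref{part: corners}.

Finally, part \eqref{part: down} is part \eqref{part: up} for the smooth pair $(w^*,x^*)$,
the permutation $u^*$ and the dots $q^*<p^*$. \qed

\begin{remark}
For an arbitrary pair, \eqref{eq: chain} proves Deodhar's inequality $\#\{t:xt\le w\}\ge\ell(w)$ in $S_n$ \cite{Deo}.
Lapid also exploits the case of equality in this inequality, by means of Gasharov's injection.
The advantage of \eqref{eq: chain} is that by \eqref{eq: difference}, equality in it is directly a statement about $L$.
\end{remark}

\section{Proof of Proposition \ref{prop: main}} \label{sec: proof}

Let $(w,x)$ be smooth and let $a$ be a node outside $L$.
Join $x$ to $w$ by a chain of steps of the form $u<ut$ with $t$ a transposition.
Since $r_x(a)>r_w(a)$, one of these steps satisfies $r_u(a)>r_{ut}(a)$.
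Let $p<q$ be the corresponding dots of $\Gamma_u$. By \eqref{eq: step} we have $p<a<q$.
Moreover, $r_u$ and $r_{ut}$ agree on $L$ by \eqref{eq: interval}, so $R(p,q)$ is free, again by \eqref{eq: step}.

By Proposition \ref{prop: free}\eqref{part: up} there is $c\in L$ such that $c>q$ and $R(p,c)$ is free.
Then $a<q<c$, so $\Delta_u(a,c)>0$. If $\Delta_w(a,c)=0$ we are done.

Otherwise, choose $q'\in\Gamma_w$ with $a<q'<c$. The rectangle $R(p,q')$ lies in $R(p,c)$ and is therefore free.
By Proposition \ref{prop: free}\eqref{part: down}, applied to $p$, $q'$ and the permutation $w$,
there is $c'\in L$ such that $c'<p$ and $R(c',q')$ is free. Then $c'<p<a$, so $\Delta_u(a,c')>0$.
If some $p'\in\Gamma_w$ satisfied $c'<p'<a$, then $R(p',q')\subset R(c',q')$ would be free,
contrary to Proposition \ref{prop: free}\eqref{part: w}.
Hence $\Delta_w(a,c')=0$, and $c'$ is the required node.

This proves Proposition \ref{prop: main}, and with it Theorems \ref{thm: main} and \ref{thm: intro}. \qed

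\begin{example}
Take the smooth pair $(w,x)=(35142,21345)$ considered in \cite[\S2]{Lap}.
The interior nodes in $L$ are $(1,1)$, $(1,3)$, $(1,4)$, $(3,1)$ and $(4,1)$.
For $a=(3,3)$ we may take $u=x$, $p=(\frac52,\frac52)$ and $q=(\frac72,\frac72)$.
The first attempt gives $c=(5,5)$, which fails because $R(a,c)$ contains the dot $q'=(\frac72,\frac72)$ of $\Gamma_w$.
The second gives $c'=(1,1)$. Accordingly, if $r_y=r_w$ on $L$ then
\[
r_y(3,3)\ge r_y(1,3)+r_y(3,1)-r_y(1,1)=1+1-0=r_w(3,3).
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{BW}
S.~C. Billey and G.~S. Warrington, \emph{Maximal singular loci of Schubert varieties in $SL(n)/B$},
Trans. Amer. Math. Soc. \textbf{355} (2003), 3915--3945.

\bibitem{BB}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups},
Graduate Texts in Mathematics, vol.~231, Springer, New York, 2005.

\bibitem{Deo}
V.~V. Deodhar, \emph{Local Poincar\'e duality and nonsingularity of Schubert varieties},
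Comm. Algebra \textbf{13} (1985), 1379--1388.

\bibitem{Gas}
V.~Gasharov, \emph{Sufficiency of Lakshmibai--Sandhya singularity conditions for Schubert varieties},
Compositio Math. \textbf{126} (2001), 47--56.

\bibitem{GR}
V.~Gasharov and V.~Reiner, \emph{Cohomology of smooth Schubert varieties in partial flag manifolds},
J. London Math. Soc. (2) \textbf{66} (2002), 550--562.

\bibitem{LS}
V.~Lakshmibai and C.~S. Seshadri, \emph{Singular locus of a Schubert variety},
Bull. Amer. Math. Soc. (N.S.) \textbf{11} (1984), 363--366.

\bibitem{Lap}
E.~Lapid, \emph{A tightness property of relatively smooth permutations},
J. Combin. Theory Ser. A \textbf{163} (2019), 59--84. Section numbers refer to arXiv:1710.06115.

\bibitem{LM}
E.~Lapid and A.~M\'inguez, \emph{Geometric conditions for $\square$-irreducibility of certain representations
of the general linear group over a non-archimedean local field},
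Adv. Math. \textbf{339} (2018), 113--190; arXiv:1605.08545.

\bibitem{MOST}
C.~Manolescu, P.~Ozsv\'ath, Z.~Szab\'o and D.~Thurston, \emph{On combinatorial link Floer homology},
Geom. Topol. \textbf{11} (2007), 2339--2412.

\bibitem{Ryan}
K.~M. Ryan, \emph{On Schubert varieties in the flag manifold of $Sl(n,\C)$},
Math. Ann. \textbf{276} (1987), 205--224.

\bibitem{Wol}
J.~S. Wolper, \emph{A combinatorial approach to the singularities of Schubert varieties},
Adv. Math. \textbf{76} (1989), 184--193.

\end{thebibliography}

\end{document}
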